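\documentclass[a4paper,11pt]{amsart}
\usepackage[top=28mm,right=27mm,bottom=28mm,left=27mm]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The diameter of the solvable graph via elements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Lucchini and Nemmi have shown that the solvable graph of a finite nonsolvable group has diameter at most $5$, and they left open whether this value is attained. We show that it is: the solvable graph of the Monster has diameter $5$. We also show that the diameter is exactly $4$ for an infinite family of almost simple groups that are not simple.
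\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite nonsolvable group with solvable radical $R(G)$. The \emph{solvable graph} of $G$ has vertex set $G\setminus R(G)$, and two distinct vertices $x,y$ are adjacent when $\langle x,y\rangle$ is solvable. We write $\delta(G)$ for its diameter. Burness, Lucchini and Nemmi \cite{BLN} proved that $\delta(G)\le 5$ for every $G$. They found groups with $\delta(G)\ge 4$, and left open the question of whether any group has $\delta(G)=5$. Our main result answers this question.

\begin{theorem}\label{Th_Monster}
Let $\M$ be the Monster sporadic simple group. Then $\delta(\M)=5$. More precisely: \\
\emph{(i)} if $x\in\M$ has order $59$, then $x$ and $x^g$ are at distance $5$ for all $g\in\M$ outside a set of size less than $10^{-6}|\M|$; and \\
\emph{(ii)} if two vertices are at distance $5$, then each of them has order $59$ or $71$.
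\end{theorem}

It is also proved in \cite{BLN} that $\delta(G)\le 3$ unless $G$ is almost simple. The next result shows that ``almost simple'' cannot be replaced by ``simple'' in that statement.

\begin{theorem}\label{Th_Linear}
Let $n\ge 7$ be a prime that is not a Fermat prime, and let $q\equiv 1\pmod n$ be a prime power. Then $\delta(\PSL_n(q))=\delta(\PGL_n(q))=4$.
\end{theorem}

Combining the two theorems with the upper bound of \cite{BLN} gives the following.

\begin{corollary}\label{Coro_Sharp}
The largest diameter of the solvable graph of a finite nonsolvable group is $5$. Moreover, there are infinitely many nonsimple groups $G$ with $R(G)=1$ and $\delta(G)=4$.
\end{corollary}

\begin{proof}
We have $\delta(G)\le5$ by \cite{BLN}, and equality holds for $G=\M$ by Theorem \ref{Th_Monster}. For each $k\ge1$, the almost simple group $\PGL_7(8^k)$ has a normal subgroup of index $7$, and Theorem \ref{Th_Linear} applies to it.
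\end{proof}

The paper is arranged as follows. Section \ref{Sect_review} surveys earlier work and relates our method to it. Section \ref{Sect_background} fixes the notation and collects the results that we quote. In Section \ref{Sect_reduction} we reduce Theorems \ref{Th_Monster} and \ref{Th_Linear} to statements about the solvable subgroups containing certain elements of prime order. These statements are proved in Section \ref{Sect_proofs}.

\section{Radical membership and the solvable graph}\label{Sect_review}

Two kinds of results about the relation ``$\langle x,y\rangle$ is solvable'' are relevant here. Those of the first kind produce a pair of elements that are not adjacent. Those of the second kind measure how far apart two elements can be.

(a) \emph{Criteria for membership of $R(G)$}

(a1) Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS} (2006): if $x\notin R(G)$, then $\langle x,y\rangle$ is nonsolvable for some $y\in G$. Thus $R(G)$ consists of exactly those elements that would be adjacent to everything.

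(a2) Guest and Levy \cite{GuLev} (2013): in (a1) one can take $y$ to be a $p$-element for some odd prime $p$. If $x$ has odd order, one can also take $y$ to be a $2$-element.

(b) \emph{Bounds on the diameter}

(b1) Akbari, Lewis, Mirzajani and Moghaddamfar \cite{ALMM} (2020): the solvable graph is connected, and $\delta(G)\le 11$.

(b2) Burness, Lucchini and Nemmi \cite{BLN} (2023): $\delta(G)\le5$, and $\delta(G)\le3$ if $G$ is not almost simple. In the other direction, there are simple groups with $\delta(G)\ge4$. These include several sporadic groups, and the groups $A_{2p+1}$ where $p\ge5$ and $2p+1$ are both prime.

(b3) Freedman \cite{Fre} (2021): the intersection graph of the Baby Monster has diameter $5$. This is a different graph, whose vertices are the proper nontrivial subgroups.

The neighbourhoods of single vertices, known as solubilizers, have also been studied; see \cite{Sab} for recent work. We know of no earlier example with $\delta(G)=5$, and of no earlier nonsimple example with $\delta(G)>3$.

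Our method resembles part of the proof of (a2). There one passes to powers in order to work with elements of prime order, as we do for Theorem \ref{Th_Linear}. In the cases that resist induction, one chooses a test element lying in very few maximal subgroups, and counts conjugates to find one that avoids them all. This gives two vertices at distance at least $2$. We control two steps in succession: we choose a test element with few solvable overgroups \emph{whose neighbours also have few solvable overgroups}. The whole ball of radius $2$ about such an element is then small enough to miss one of its own conjugates. It is important to start from both ends of a path and meet in the middle, since the ball of radius $2$ contains involutions and so the larger balls are very big.

The counting lemmas that we use are standard in the theory of bases of permutation groups; see \cite{LS}. A count of a similar kind, starting from elements of order $47$, underlies (b3). Our upper bounds follow the strategy of \cite{BLN}, which is to find short paths to involutions. We need no computer calculations, and we do not use the classification of the maximal subgroups of $\M$.

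\section{Notation and background results}\label{Sect_background}

\subsection{Notation}

From now on $G$ is almost simple, so the vertices of the solvable graph are the nontrivial elements of $G$. We write $d(x,y)$ for the distance between two vertices, and
\[
B_k(x)=\{y\in G\setminus\{1\}\mid d(x,y)\le k\}.
\]
Thus $B_1(x)$ is the set of nontrivial elements that lie in some solvable subgroup containing $x$, and $B_2(x)$ is the union of the sets $B_1(a)$ with $a\in B_1(x)$. The Fitting subgroup of a group $H$ is denoted by $F(H)$, and $|H|_p$ is the largest power of $p$ dividing $|H|$. Names of groups and of conjugacy classes follow \cite{Atlas}.

\subsection{Background results}

\subsubsection{Results on solvable groups}

Recall that $C_H(F(H))\le F(H)$ for every finite solvable group $H$.

\begin{lemma}\label{Lem_Action}
Let $u$ be an element of prime order $\ell$ that normalizes a $p$-group $Q$ but does not centralize it, where $p\ne \ell$. If $e$ is the multiplicative order of $p$ modulo $\ell$, then $p^e\le|Q|$.
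\end{lemma}

\begin{proof}
By coprime action, $u$ acts nontrivially on $Q/\Phi(Q)$. If this quotient has order $p^d$, then $\ell$ divides $|\GL_d(p)|$, and so $e\le d$.
\end{proof}

\begin{theorem}[It\^o \cite{Ito}]\label{Th_Ito}
Let $K$ be a finite solvable group with a faithful complex representation of degree $d$, and let $n>d$ be a prime that is not a Fermat prime. Then $K$ has a normal abelian Sylow $n$-subgroup.
\end{theorem}

\begin{lemma}\label{Lem_Flag}
Let $n$ be an odd prime that is not a Fermat prime, and let $q\equiv1\pmod n$. If $K\le\GL_n(q)$ is solvable, reducible and generated by elements of order $n$, then $K$ fixes a complete flag of subspaces of $\F_q^n$.
\end{lemma}

\begin{proof}
Let $W$ be a composition factor of $\overline{\F}_q^{\,n}$ as a $K$-module, so that $\dim W<n$. By the Fong--Swan theorem \cite[Theorem 38]{Serre}, the Brauer character of $W$ is the restriction of an ordinary irreducible character $\chi$ of $K$. The group $K/\ker\chi$ is generated by $n$-elements, so it is abelian by Theorem \ref{Th_Ito}. Hence $\dim W=\chi(1)=1$. The generators of $K$ act on $W$ as $n$th roots of unity, and these lie in $\F_q$. It follows that the composition factors of $\F_q^n$ are also $1$-dimensional.
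\end{proof}

\subsubsection{Results on the Monster}

\begin{lemma}[\cite{Atlas}]\label{Lem_Atlas}
The group $\M$ has the following properties. \\
\emph{(i)} $|\M|=2^{46}\cdot3^{20}\cdot5^9\cdot7^6\cdot11^2\cdot13^3\cdot17\cdot19\cdot23\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71$. \\
\emph{(ii)} The smallest nontrivial conjugacy class is $2A$, and it has more than $9.7\cdot10^{19}$ elements. \\
\emph{(iii)} There are two classes of involutions, $2A$ and $2B$. The centralizer of a $2B$-element has shape $2^{1+24}_+.\Co_1$. The irreducible character of degree $196883$ takes the value $4371$ on $2A$. \\
\emph{(iv)} If $x$ has odd order $m$, then the generators of $\langle x\rangle$ lie in at most two conjugacy classes. They lie in a single class unless
\[
m\in\{23,\,31,\,39,\,47,\,59,\,69,\,71,\,87,\,93,\,95,\,119\}.
\]
\emph{(v)} There are elements of orders $46$, $62$ and $94$. \\
\emph{(vi)} If $x$ has order $29$, $59$ or $71$, then $|C_\M(x)|$ is $87$, $59$ or $71$ respectively, and $|N_\M(\langle x\rangle)|$ is $87\cdot28=2436$, $59\cdot29=1711$ or $71\cdot35$ respectively.
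\end{lemma}

\begin{lemma}\label{Lem_2rank}
An elementary abelian $2$-subgroup $V$ of $\M$ has order at most $2^{24}$.
\end{lemma}

\begin{proof}
Suppose first that all the involutions of $V$ lie in $2A$. The sum over $V$ of the character in Lemma \ref{Lem_Atlas}(iii) is $196883+4371(|V|-1)$, and this is divisible by $|V|$. So $|V|$ divides $196883-4371=2^{12}\cdot47$.

Otherwise $V$ lies in a subgroup $2^{1+24}_+.\Co_1$. An abelian subgroup of $2^{1+24}_+$ has order at most $2^{13}$, and $\Co_1$ has $2$-rank $11$ by \cite[Table 5.6.1]{GLS}. Hence $|V|\le2^{24}$.
\end{proof}

\subsubsection{Results on linear groups}

For $n$ odd, we identify $\F_q^n$ with the field $\F_{q^n}$. Let $T\le\PGL_n(q)$ be the image of the group of multiplications by nonzero field elements, and let $\sigma$ be the image of the map $w\mapsto w^q$. Put
\[
N=T\langle\sigma\rangle,\qquad \tau=|T|=\frac{q^n-1}{q-1}.
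\]
Then $N$ is metacyclic of order $n\tau$. It is the image of the normalizer in $\GL_n(q)$ of the subalgebra $\F_{q^n}$. We call an element or a subgroup of $\PGL_n(q)$ reducible or irreducible according to its action on the subspaces of $\F_q^n$.

The following is the classical description of irreducible solvable linear groups of prime degree.

\begin{theorem}[{\cite[Chapter V]{Sup}}]\label{Th_Suprunenko}
Let $n$ be an odd prime and let $q\equiv1\pmod n$. Every irreducible solvable subgroup of $\PGL_n(q)$ is conjugate to a subgroup of one of three groups: \\
\emph{(i)} the group $N$; \\
\emph{(ii)} a monomial group $D=(q-1)^{n-1}{:}\AGL_1(n)$; \\
\emph{(iii)} the image $E=n^2{:}\SL_2(n)$ of the normalizer of an extraspecial group of order $n^3$ and exponent $n$.
\end{theorem}

\begin{remark}\label{Rem_ppd}
\emph{If $n$ is an odd prime, then Zsigmondy's theorem \cite[Theorem 5.2.14]{KL} gives a prime $r$ such that $q$ has order $n$ modulo $r$. This prime divides $\tau$ and does not divide $q-1$. Since $r$ is odd and $r\equiv1\pmod n$, we have $r\ge2n+1$. In particular, $r$ divides neither $|D|$ nor $|E|$.}
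\end{remark}

\section{Reduction to solvable overgroups of elements of prime order}\label{Sect_reduction}

\subsection{Short paths and counting}

\begin{definition}
A vertex is \emph{even} if it lies in a solvable subgroup of even order.
\end{definition}

\begin{lemma}\label{Lem_Paths}
Let $x$ and $y$ be vertices. If there are even vertices $a\in B_i(x)$ and $b\in B_j(y)$, then $d(x,y)\le i+j+3$.
\end{lemma}

\begin{proof}
There are involutions $s\in B_1(a)$ and $t\in B_1(b)$. The group $\langle s,t\rangle$ is dihedral, so $d(s,t)\le1$.
\end{proof}

\begin{lemma}\label{Lem_Counting}
Let $L$ be a finite group, and choose $g\in L$ uniformly at random. \\
\emph{(i)} Let $X\subseteq L\setminus\{1\}$, and suppose that every nontrivial conjugacy class of $L$ has at least $c$ elements. Then $X\cap X^g\neq\emptyset$ with probability at most $|X|^2/c$. \\
\emph{(ii)} Let $a,b\in L$ and $H\le L$. Then $\langle a,b^g\rangle$ lies in a conjugate of $H$ with probability at most $|C_L(a)|\,|C_L(b)|\,|H|/|L|$.
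\end{lemma}

\begin{proof}
(i) For each pair $u,v\in X$, the probability that $u^g=v$ is either $0$ or $1/|u^L|$.

(ii) At most $|C_L(a)|\,|H|$ elements $h\in L$ satisfy $a\in H^h$, and each conjugate of $H$ arises from at least $|H|$ elements $h$. So $a$ lies in at most $|C_L(a)|$ conjugates of $H$. Each of these contains $b^g$ for at most $|C_L(b)|\,|H|$ elements $g$.
\end{proof}

\subsection{Reduction of Theorem \ref{Th_Monster}}

\begin{lemma}\label{Lem_MonsterUpper}
Every vertex of the solvable graph of $\M$ whose order is not $59$ or $71$ is even. Every vertex of order $59$ or $71$ is adjacent to an even vertex.
\end{lemma}

\begin{proof}
Let $x$ have order $m>1$, where we may assume that $m$ is odd. If $N_\M(\langle x\rangle)$ contains an involution $t$, then $\langle x,t\rangle$ is solvable and $x$ is even.

By Lemma \ref{Lem_Atlas}(iv), the order of $N_\M(\langle x\rangle)/C_\M(x)$ is $\varphi(m)$ or $\varphi(m)/2$, where $\varphi$ is Euler's function. It equals the even number $\varphi(m)$ unless $m$ is in the list given there. For the six composite numbers in that list, $4$ divides $\varphi(m)$, so the quotient again has even order. If $m$ is $23$, $31$ or $47$, then $\langle x\rangle$ is a Sylow subgroup, and it commutes with an involution by Lemma \ref{Lem_Atlas}(v). This proves the first assertion.

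If $m$ is $59$ or $71$, then $\langle x\rangle$ is normalized by an element of order $29$ or $5$ respectively, by Lemma \ref{Lem_Atlas}(vi). That element is adjacent to $x$ and is even.
\end{proof}

By Lemmas \ref{Lem_Paths} and \ref{Lem_MonsterUpper}, we have $d(x,y)\le5$ for all vertices $x,y$ of $\M$, and $d(x,y)\le4$ unless both have order $59$ or $71$. This proves Theorem \ref{Th_Monster}(ii).

Next, $d(x,x^g)\le4$ if and only if $B_2(x)\cap B_2(x)^g\ne\emptyset$. If $|B_2(x)|<9\cdot10^6$, then Lemmas \ref{Lem_Counting}(i) and \ref{Lem_Atlas}(ii) show that the proportion of such $g\in\M$ is less than
\[
\frac{(9\cdot10^6)^2}{9.7\cdot10^{19}}<10^{-6}.
\]
Therefore Theorem \ref{Th_Monster} is a consequence of the following statement.

\begin{theorem}\label{Th_Ball}
If $x\in\M$ has order $59$, then $|B_2(x)|\le 8623440$.
\end{theorem}

\subsection{Reduction of Theorem \ref{Th_Linear}}

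The upper bound holds more generally.

\begin{lemma}\label{Lem_LinearUpper}
Let $n\ge3$ be odd and let $\PSL_n(q)\le G\le\PGL_n(q)$. Then $\delta(G)\le4$.
\end{lemma}

\begin{proof}
Put $V=\F_q^n$. First let $x\in G$ be a reducible vertex, fixing a subspace $W$ with $0\ne W\ne V$. Let $R$ be the group of elements of $\PSL_n(q)$ that fix $W$ and act as scalars on both $W$ and $V/W$. Then $R$ is solvable and is normalized by $x$. If $q$ is even, then $R$ contains a transvection, which has order $2$. If $q$ is odd, choose a complement $W'$ to $W$. One of $W$ and $W'$ has even dimension, and the map acting as $-1$ on that subspace and as $1$ on the other gives an involution in $R$. So $x$ is even.

Now let $x$ be irreducible, and fix a nonzero vector $v$. A preimage of $x$ generates a field of degree $n$ over $\F_q$. We may identify $V$ with this field in such a way that $v=1$, and then $x\in T$. The element $\sigma_x=\sigma$ for this identification fixes $\langle v\rangle$ and is adjacent to $x$. It permutes a normal basis cyclically and $n$ is odd, so it lies in $\PSL_n(q)$. Being reducible, $\sigma_x$ is even.

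By Lemma \ref{Lem_Paths}, it remains to consider two irreducible vertices $x$ and $y$. We construct $\sigma_x$ and $\sigma_y$ using the same vector $v$. The transvections with centre $\langle v\rangle$ generate an abelian normal subgroup of the stabilizer of $\langle v\rangle$. Hence any one of them lies in $B_1(\sigma_x)\cap B_1(\sigma_y)$, and $d(x,y)\le4$.
\end{proof}

\begin{lemma}\label{Lem_Singer}
Let $n$, $q$ be as in Theorem \ref{Th_Linear}, and let $x\in T$ have order $r$, where $r$ is as in Remark \ref{Rem_ppd}. Then $x\in\PSL_n(q)$, and every solvable subgroup of $\PGL_n(q)$ containing $x$ lies in $N$.
\end{lemma}

\begin{proof}
The first assertion holds because $r\ne n$. The element $x$ is irreducible. By Theorem \ref{Th_Suprunenko} and Remark \ref{Rem_ppd}, a solvable subgroup containing $x$ lies in a conjugate $N^h$. Since $r\ne n$, we have $x\in T^h$. The fields defining $T$ and $T^h$ are both generated by a preimage of $x$, so they coincide. Thus $N^h=N$.
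\end{proof}

Let $G$ be $\PSL_n(q)$ or $\PGL_n(q)$, let $x$ be as in Lemma \ref{Lem_Singer}, and let $g\in\PGL_n(q)$. Then $x^g\in G$. If $d(x,x^g)\le3$, then there are nontrivial elements $a,b\in N$ such that $\langle a,b^g\rangle$ is solvable. After replacing $a$ and $b$ by suitable powers, we may assume that both have prime order. In view of Lemma \ref{Lem_LinearUpper}, Theorem \ref{Th_Linear} is therefore a consequence of the following statement.

\begin{theorem}\label{Th_NoEdge}
Let $n$, $q$ be as in Theorem \ref{Th_Linear}. There is an element $g\in\PGL_n(q)$ such that $\langle a,b^g\rangle$ is nonsolvable for all $a,b\in N$ of prime order.
\end{theorem}

\section{Proofs for the Monster and the linear groups}\label{Sect_proofs}

\subsection{Proof of Theorem \ref{Th_Ball}}

In this section we find all the solvable subgroups of $\M$ that can occur in the first two steps of a path starting at an element of order $59$.

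\begin{proof}[Proof of Theorem \ref{Th_Ball}]
Let $H$ be a solvable subgroup of $\M$.

(A) \emph{If $H$ contains an element $x$ of order $59$, then $H\le N_\M(\langle x\rangle)$.}

Let $p\ne59$ be a prime dividing $|\M|$. Since $p\le71$, we have $p\not\equiv\pm1\pmod{59}$, so the order of $p$ modulo $59$ is $29$ or $58$. For $p=2$ the order is $58$, because $2$ is not a square modulo $59$. Now $|\M|_2=2^{46}$, and $|\M|_p\le p^{20}$ for odd $p$. So Lemma \ref{Lem_Action} shows that $x$ centralizes $O_p(H)$. As $C_\M(x)=\langle x\rangle$, this forces $O_p(H)=1$. Hence $F(H)=O_{59}(H)$. This group is nontrivial, so it equals $\langle x\rangle$, which proves (A).

(B) \emph{If $H$ contains an element $a$ of order $29$, then either $H\le N_\M(\langle a\rangle)$, or $H\le N_\M(X)$ for some subgroup $X$ of order $59$ normalized by $a$.}

If $O_{29}(H)\ne1$, then $O_{29}(H)=\langle a\rangle$ and the first conclusion holds. If $O_{59}(H)\ne1$, then the second holds with $X=O_{59}(H)$. Suppose that both subgroups are trivial. We show that $a$ centralizes $O_p(H)$ for every prime $p\notin\{29,59\}$.

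(B.1) $p=2$. Suppose that $O_2(H)\ne1$, and let $V$ be the subgroup generated by the involutions in its centre. Then $V$ is a nontrivial elementary abelian group normalized by $a$. It is not centralized by $a$, since $|C_\M(a)|=87$ is odd. The order of $2$ modulo $29$ is $28$, so $|V|\ge2^{28}$ by Lemma \ref{Lem_Action}. This contradicts Lemma \ref{Lem_2rank}. Thus $O_2(H)=1$.

(B.2) $3\le p\le13$. In each case the order of $p$ modulo $29$ is larger than the exponent of $p$ in $|\M|$:
\[
\begin{array}{l|ccccc}
p&3&5&7&11&13\\ \hline
\text{order of $p$ modulo $29$}&28&14&7&28&14\\
\log_p|\M|_p&20&9&6&2&3
\end{array}
\]
So $a$ centralizes $O_p(H)$ by Lemma \ref{Lem_Action}.

(B.3) $p\ge17$. Here $|O_p(H)|\le p$. The only prime divisor of $|\M|$ that is congruent to $1$ modulo $29$ is $59$, so Lemma \ref{Lem_Action} applies again.

It follows that $a\in C_H(F(H))\le F(H)$. Then $O_{29}(H)\ne1$, a contradiction. This proves (B).

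(C) \emph{The count.}

Let $a$ have order $29$, and let $k$ be the number of subgroups of order $59$ that it normalizes. The subgroups of orders $29$ and $59$ are Sylow subgroups, so they form one conjugacy class each. By Lemma \ref{Lem_Atlas}(vi), the normalizer of a subgroup of order $59$ is a Frobenius group of order $1711$, and it has $59$ subgroups of order $29$. Counting in two ways the pairs $(X,A)$ with $|X|=59$, $|A|=29$ and $A\le N_\M(X)$, we obtain
\[
\frac{|\M|}{1711}\cdot59=\frac{|\M|}{2436}\cdot k.
\]
So $k=84$. By (B), the set $B_1(a)$ depends only on $\langle a\rangle$ and satisfies
\[
|B_1(a)|\le2436+84\cdot1711=146160.
\]

Finally, let $x$ have order $59$ and put $Y=N_\M(\langle x\rangle)$. By (A) we have $B_1(x)=Y\setminus\{1\}$. An element $y$ of this set has order $59$ or $29$. In the first case $B_1(y)=Y\setminus\{1\}$ by (A), and this is contained in $B_1(a)$ for any $a\in Y$ of order $29$. Thus $B_2(x)$ is the union of the sets $B_1(a)$, where $\langle a\rangle$ runs through the $59$ subgroups of order $29$ in $Y$. Therefore
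\[
|B_2(x)|\le59\cdot146160=8623440.\qedhere
\]
\end{proof}

\begin{remark}
\emph{The argument does not decide whether the Baby Monster also has diameter $5$. Its elements of order $47$ behave as in (A). However, their neighbours of order $23$ normalize subgroups $2^{1+22}$, so the ball of radius $2$ is too large for Lemma \ref{Lem_Counting}(i) to apply. We do not attempt to list all the groups with $\delta(G)=5$.}
\end{remark}

\subsection{Proof of Theorem \ref{Th_NoEdge}}

In this section $L=\PGL_n(q)$. The hypotheses give $q>n\ge7$, and hence
\begin{equation}\label{Eq_Sizes}
\tau<\tfrac87\,q^{n-1},\qquad |L|=q^{n^2-1}\prod_{i=2}^n(1-q^{-i})>\tfrac12\,q^{n^2-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th_NoEdge}]
Choose $g\in L$ uniformly at random. We bound the probability that $\langle a,b^g\rangle$ is solvable for some $a,b\in N$ of prime order. It is enough to let $a$ and $b$ run through one generator of each subgroup of $N$ of prime order.

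(A) \emph{The subgroups of prime order in $N$.}

(A.1) Subgroups of $T$. There are fewer than $\tau$ of these. Since $n$ is prime, a preimage of a nontrivial element of $T$ generates the field $\F_{q^n}$. So its minimal polynomial is irreducible of degree $n$.

(A.2) Subgroups not contained in $T$. Each of these has order $n$ and has exactly one generator in the coset $T\sigma$, so there are at most $\tau$ of them. Such a generator lifts to a map $w\mapsto cw^q$ with $c\in\F_{q^n}^\times$. The $n$th power of this map is the scalar $\lambda=c^{\tau}\in\F_q^\times$, which is the norm of $c$. By the linear independence of field automorphisms, the minimal polynomial of the map is $X^n-\lambda$.

If $\lambda$ is not an $n$th power in $\F_q$, then $X^n-\lambda$ is irreducible. Otherwise we can rescale the lift so that its minimal polynomial is $X^n-1$. It then has order $n$ and has $n$ distinct eigenvalues in $\F_q$, and we call the element \emph{split}. The norm is surjective and $n$ divides $q-1$, so exactly $\tau/n$ elements of $T\sigma$ are split.

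(A.3) Centralizers. In all cases a lift $\hat a$ of $a$ has minimal polynomial of degree $n$. So its centralizer in $\GL_n(q)$ is the group of units of $\F_q[\hat a]$, which has order at most $q^n-1$. An element of $C_L(a)$ conjugates $\hat a$ to $\zeta\hat a$ for some scalar $\zeta$, and $\zeta^n=1$ by comparing determinants. Hence $|C_L(a)|\le n\tau$.

(B) \emph{The group $\langle a,b^g\rangle$ is solvable and irreducible.}

By Theorem \ref{Th_Suprunenko}, this group lies in a conjugate of $N$, $D$ or $E$. These three groups have orders $n\tau$, $(q-1)^{n-1}n(n-1)$ and $n^3(n^2-1)$, each of which is at most $n^2\tau$. By (A) there are at most $(2\tau)^2$ pairs $(a,b)$ to consider. So Lemma \ref{Lem_Counting}(ii), together with (A.3) and \eqref{Eq_Sizes}, shows that this case occurs for some pair with probability at most
\[
(2\tau)^2\cdot3\cdot\frac{(n\tau)^2\cdot n^2\tau}{|L|}=\frac{12n^4\tau^5}{|L|}<48\,n^4q^{-(n-1)(n-4)}<48\,q^{-14}<0.01 .
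\]
Here we have used that $(8/7)^5<2$, that $n<q$, and that $(n-1)(n-4)\ge18$.

(C) \emph{The group $\langle a,b^g\rangle$ is solvable and reducible.}

Now $a$ and $b$ are both reducible, so both are split by (A). Applying Lemma \ref{Lem_Flag} to lifts of order $n$, we see that $a$ and $b^g$ fix a common complete flag. A split element fixes exactly $n!$ complete flags. The group $L$ is transitive on the set of all complete flags, and the size of this set is
\[
f=\prod_{i=1}^n\frac{q^i-1}{q-1}\ge\tau\,q^{(n-1)(n-2)/2}.
\]
So for a given pair $(a,b)$ the probability of a common fixed flag is at most $(n!)^2/f$. By (A.2) there are $(\tau/n)^2$ pairs. We have $\tau<2q^{n-1}$, and $(n-1)!\le(n/2)^{n-1}$ by the inequality of arithmetic and geometric means. Hence this case occurs for some pair with probability at most
\[
\Bigl(\frac{\tau}{n}\Bigr)^2\frac{(n!)^2}{f}\le\frac{\tau\,((n-1)!)^2}{q^{(n-1)(n-2)/2}}\le2\left(\frac{n^2}{4q^{(n-4)/2}}\right)^{n-1}.
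\]
If $n=7$, then $q\ge8$ and the expression in the last bracket is less than $0.55$. If $n\ge11$, it is less than $1/4$ because $q>n$. So the probability is less than $2\cdot0.55^6<0.06$.

The probabilities in (B) and (C) add up to less than $1$. Therefore some $g\in L$ avoids both cases, as required.
\end{proof}

\end{document}
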